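\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\newcommand{\ac}{\hat{a}_{\mathrm{c}}}
\newcommand{\gens}{g_{\mathrm{ens}}}
\newcommand{\gp}{\gamma_{\perp}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fq}{F_{\mathrm{q}}}
\newcommand{\Th}{T_{\mathrm{h}}}
\newcommand{\Tmem}{T_{\mathrm{mem}}}
\newcommand{\pauli}{\hat{\sigma}}
\newcommand{\us}{\,\mu\mathrm{s}}
\newcommand{\diag}{\mathrm{diag}}

\title{Quantum memory for microwave photons beyond the dephasing limit
  of an inhomogeneously broadened spin ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We propose a spin-echo memory for microwave photons whose fidelity
  is not bounded by the irreversible dephasing of the individual
  spins. The field is squeezed and written into a real-valued spin
  wave. The ensemble is then held on the equator of the Bloch sphere,
  where the squeezed quadrature resides in spin populations. By
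  solving for the first and second moments in closed form, with ideal
  control pulses, we show that the fidelity tends to unity with
  increasing ensemble coupling at any fixed ratio of storage time to
  $T_2$. For NV centers with $T_2=100\us$ and a resonator with
  $Q\approx9\times10^5$, a Fock-state qubit is retrieved after $70\us$
  with at least 84\% fidelity. An echo memory that holds the spins at
  the poles cannot exceed 75\% at this time, whatever the encoding and
  the quality factor.
\end{abstract}

\maketitle

Spin echoes allow an inhomogeneously broadened ensemble to serve as a
quantum memory for superconducting circuits. Julsgaard, Grezes, Bertet,
and M{\o}lmer \cite{JGBM} and Afzelius \emph{et al.}~\cite{Afzelius}
adapted the silenced-echo scheme \cite{Damon} to microwave resonators.
For NV centers with $T_2=100\us$, Ref.~\cite{JGBM} predicts a qubit
fidelity of 80\% after $10\us$, which falls to the classical value $2/3$
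after $69\us$. Multi-mode, long-lived, and random-access storage of weak
pulses have since been demonstrated \cite{Grezes,Ranjan,OSullivan}.
Recent theory has optimized absorption and emission \cite{Greggio},
explained echo suppression by adiabatic pulses \cite{Hanamura}, and
protected the bright mode by cavity modulation \cite{Gupta}. All these
protocols hold the spins near a pole of the Bloch sphere, where
dephasing during a time $\Th$ attenuates every spin wave by
\begin{equation}
  p=e^{-\Th/T_2}.
\end{equation}
Dynamical decoupling can lengthen $T_2$ \cite{BarGill}, but has no
effect on Markovian dephasing. Error-correcting codes for ensembles
\cite{Sharma,Franke} rely on non-Gaussian control and correct a few
errors at a time, whereas some $10^{10}$ spins dephase in the memory of
Ref.~\cite{JGBM}. A memory that surpasses the factor $p$ must meet three
requirements: (i) the information must survive the dephasing of a finite
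fraction of the spins, (ii) the phase aberrations of the spin-cavity
transfer \cite{JM} must be removed, and (iii) a single quantum mode must
be read out of a partly depolarized ensemble. We present a protocol that
meets all three with five spin rotations and Gaussian operations on the
field.

In our proposal a $\pi/2$ pulse turns one quadrature of the stored field
into a population difference, which dephasing leaves untouched. All
noise then enters the other quadrature, and it is made harmless by
squeezing the field before storage and undoing the squeezing afterwards.
Storage in populations is the principle of the stimulated echo, which in
its usual form cannot act as a quantum memory \cite{Sangouard}. It is
also known that noise confined to one quadrature can be defeated by
squeezing \cite{Holevo,Zhang}, and that states of different collective
magnetization form approximate codes \cite{Brandao}. To our knowledge,
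it has not been shown that an echo memory can convert single-spin
dephasing into such noise. The conversion requires every frequency class
to store the field with the same phase, up to a sign. We achieve this by
a time-symmetric transfer, following the idea of symmetric wave packets
\cite{CZKM} (see Ref.~\cite{Multimode} for multi-mode channels), and we
retrieve the field with the time-reversed control \cite{Gorshkov}.

The physical system is that of Ref.~\cite{JGBM}: $N\gg1$ spins with
detunings $\Delta_j$ and couplings $g_j$ interact with a cavity field
$\ac=(\hat X+i\hat P)/\sqrt2$ according to
\begin{equation}
  \hat H=\sum_j\frac{\Delta_j}{2}\pauli_z^{(j)}
  +c(t)\sum_jg_j(\pauli_+^{(j)}\ac+\pauli_-^{(j)}\ac^\dagger).
\end{equation}
Each spin dephases independently at the Markovian rate $\gp=1/T_2$, and
population decay is neglected. The field decays at the rate
$\kappa=\omega_{\mathrm c}/2Q$. We take $\kappa\ge\gp$, which can always
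be arranged by extra damping. With $\gens^2=\sum_jg_j^2$, the line shape
enters through $K(t)=\gens^{-2}\sum_jg_j^2e^{-i\Delta_jt}$. We assume a
symmetric line, so that $K$ is real.

The controls are idealized. The factor $0\le c(t)\le1$ is adjustable, as
results from a fast modulation of the cavity frequency: a phase
$x(t)\sin\nu t$ gives $c=J_0(x)$ for $\nu\to\infty$. As in the idealized
protocols of Refs.~\cite{JM,Greggio}, the spin rotations are perfect and
instantaneous. They are applied through a separate line while $c=0$,
about an axis $x$ with respect to which the $g_j$ are real. Finally, the
field can be squeezed, e.g.~by flux pumping \cite{Yamamoto}.

The protocol begins with the squeezing
$(\hat X,\hat P)\to(\hat X/\sqrt s,\sqrt s\hat P)$, after which the
field is transferred to the spins in a time $T$. We then apply
\begin{equation}
\label{eq:sequence}
  \pi,\ [T/2],\ \tfrac\pi2,\ [\Th/2],\ \pi,\ [\Th/2],\
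  \tfrac\pi2,\ [T/2],\ \pi,
\end{equation}
where brackets denote free evolution. The first $\pi$ pulse brings the
spin wave into focus at the first $\pi/2$ pulse. The central $\pi$ pulse
refocuses the precession on the equator, and the last two pulses restore
the spin wave. The field is retrieved in a time $T$ and unsqueezed by
the factor $sp$, so that $\Tmem=\Th+3T$.

To design the transfer we prescribe the field $e^{-\gp t}u(t)$ that
drives the spins, and solve for $c(t)$. Let $u(t)=u(T-t)$ be smooth,
positive for $0<t<T$, and zero at the end points, and suppose that
\begin{equation}
\label{eq:condition}
  \dot u+p\,\gens^2B\ge0,\quad B(t)=\int_0^tK(t-t')u(t')dt',
\end{equation}
on $[0,T]$. We show in the Supplementary Material that there is then a
control with $c\le1$ that empties the cavity exactly and leaves a real
spin wave. A second such control reads out exactly this wave, although
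the polarization has dropped to $p$. Before squeezing is taken into
account, the memory acts as
\begin{equation}
\label{eq:inout}
\begin{split}
  \hat X_{\mathrm{out}}&=-\G p^{-1/2}\hat X_{\mathrm{in}}+\hat n_X,\quad
  2\langle\hat n_X^2\rangle\le(1-\G^2)/p,\\
  \hat P_{\mathrm{out}}&=-\G p^{1/2}\hat P_{\mathrm{in}}+\hat n_P,\quad
  2\langle\hat n_P^2\rangle\le(1-\G^2p^2)/p,
\end{split}
\end{equation}
with a gain
\begin{equation}
\label{eq:gain}
  \G\ge e^{-(2\kappa+\gp)T}.
\end{equation}
The dephasing during $\Th$ has dropped out of the gain, and $\hat n_X$
vanishes for lossless transfers.

With $(sp)^2=\langle\hat n_P^2\rangle/\langle\hat n_X^2\rangle$ the
complete memory is a phase-insensitive Gaussian channel of gain $\G$.
For a coherent input, the summed variance of the output quadratures
obeys
\begin{equation}
\label{eq:main}
  2\sigma^2\le\G^2+\sqrt{(1-\G^2)(e^{2\Th/T_2}-\G^2)}.
\end{equation}
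Equations~(\ref{eq:gain}) and~(\ref{eq:main}) are our main result. They
hold for any distribution of coupling strengths $g_j$. For any symmetric
line, condition~(\ref{eq:condition}) is met by $u=\sin(\pi t/T)$ with
$T=\pi/(\gens\sqrt p)$, provided the coupling is strong enough that
$K\ge1/2$ on $[0,T]$. The average fidelity of a qubit encoded in the
Fock states $|0\rangle$ and $|1\rangle$ then satisfies
\begin{equation}
\label{eq:scaling}
  1-\Fq\le\frac56\sqrt{\frac{2\pi(2\kappa+\gp)}{\gens}}\;e^{5\Th/4T_2}.
\end{equation}
Thus $\Fq\to1$ with increasing $\gens$ for \emph{any} fixed $\Th/T_2$.

To assess this result we compare it with limits that apply to every
memory holding the spins at the poles (a ``polar'' memory), even one
with perfect pulses and lossless transfers. For linear,
phase-insensitive transfers without amplification,
\begin{equation}
\label{eq:polar1}
  \Fq\le\tfrac12+\tfrac13p+\tfrac16p^2 .
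\end{equation}
Even if an arbitrary multi-mode code is used, with encoding before and
decoding after the hold,
\begin{equation}
\label{eq:polar2}
  \Fq\le\frac{2k+1}{3k}\quad\text{when }p^2\le\frac1k,\quad k=2,3,\ldots
\end{equation}
The quantum capacity of a polar memory vanishes for
$\Th\ge\frac12T_2\ln2$.

\begin{table}[t]
\caption{Lower bounds for the present protocol ($\kappa=\gp$) and upper
  bounds for polar memories, for the NV ensemble of Ref.~\cite{JGBM}.
  The last two columns correspond to $p^2=1/2$ and $p^2=1/4$. The polar
  bounds count only the time $\Th$. Capacities are in qubits per mode.}
\label{tab:results}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\Tmem$ ($\mu$s) & 10 & 35.6 & 70.3\\
Input squeezing (dB) & 5 & 9 & 11\\
\hline
$\Fq$, this work (\%) & 95.8 & 90.4 & 84.3\\
$\Fq$, polar, Eq.~(\ref{eq:polar1}) (\%) & 94.4 & 82.0 & 70.9\\
$\Fq$, polar, any code (\%) & -- & 83.4 & 75.0\\
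\hline
Capacity, this work & 3.4 & 2.3 & 1.5\\
Capacity, polar & 2.4 & 0 & 0
\end{tabular}
\end{ruledtabular}
\end{table}

As an example we take the NV ensemble of Ref.~\cite{JGBM}, with
$\gens=2\pi\cdot3.5$\,MHz, $T_2=100\us$, and a transition at $2.9$\,GHz.
Its line consists of three Lorentzians of width $2\pi\cdot2$\,MHz
separated by $2\pi\cdot2.2$\,MHz. The pulse $u=\sin^2(\pi t/T)$ with
$T=0.318\us$ satisfies Eq.~(\ref{eq:condition}) for all $p\ge1/2$. In
the limit $T_2,Q\to\infty$ the memory is therefore perfect, whereas
Ref.~\cite{JGBM} finds 97\%. Table~\ref{tab:results} gives the
performance for $\kappa=\gp$, i.e.~$Q=9.1\times10^5$ and $\G=0.990$.
After $70\us$ the fidelity is at least 84\%, although a quarter of the
spins are excited at read-out. The required 11\,dB of squeezing has been
produced in a superconducting cavity \cite{Eickbusch}. With
$Q=3\times10^5$, a value reached in a fixed-frequency spin resonator
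\cite{Bienfait}, we still obtain $\Fq\ge78\%$, above the limit of 75\%
for any code.

At the value $Q=10^4$ used in Ref.~\cite{JGBM}, our bounds give no
advantage for a field that starts in the cavity, because it waits there
too long. They do for a field that arrives through a line with tunable
coupling, as in Ref.~\cite{Greggio}. With an internal $Q=10^4$ we then
find $\Fq\ge74\%$ and a capacity above $0.4$ after $70\us$, against the
polar limits of 71\% from Eq.~(\ref{eq:polar1}) and zero.

We now turn to imperfections. The 80\% of Ref.~\cite{JGBM} includes a
finite drive power and our figures do not, so the proper comparison is
with Eqs.~(\ref{eq:polar1}) and~(\ref{eq:polar2}). Reproducible rotation
errors of total angle $\vartheta$, which may differ from spin to spin,
have the effect of increasing $1-\G^2$ by $O(\vartheta^2)$,
independently of $N$. Composite or adiabatic plane rotations
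\cite{Wimperis,Garwood} are therefore suited to an inhomogeneous drive.
Errors that fluctuate from shot to shot and are common to all spins,
such as drifts of the bias field, are more serious. They displace the
output by about $\vartheta\sum_j\psi_j$, where $\psi_j$ is the stored
spin wave. If all $g_j$ have the same sign this is of order
$\vartheta\sqrt N$, and $N\sim10^{11}$ would demand a stability better
than $10^{-6}$. Since $\psi_j\propto g_j$, the sum cancels if the cavity
mode is antisymmetric across the crystal and the drive is symmetric. We
regard this cancellation as the main experimental challenge, and we have
not modeled a specific device.

The protocol extends to a train of well separated time bins. The $\pi/2$
pulses couple each bin to its mirror image about the center of the
train, so the bins are squeezed in pairs. Every bin carries a signal,
and Eq.~(\ref{eq:main}) holds for each with $\G$ replaced by
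$\G e^{-3\gp D}$, where $D$ is the delay between the first and last
bins. The advantage thus persists for trains much shorter than $T_2$.

In summary, holding a squeezed, real spin wave on the equator removes
the attenuation $e^{-\Th/T_2}$ common to existing echo memories. What
remains is a noise set by the geometric mean of the transfer loss and
the accumulated dephasing. With ideal control, the NV ensemble of
Ref.~\cite{JGBM} reaches 84\% fidelity and a positive quantum capacity
at the time where the original protocol drops to the classical value.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplementary material}

\subsection{Equations of motion for mean values and variances}

During a transfer $\langle\pauli_z^{(j)}\rangle=-p'$, with $p'=1$ for
storage and, as shown below, $p'=p$ for retrieval. To leading order in
$N^{-1/2}$ the operators $\hat b_j=\pauli_-^{(j)}/\sqrt{p'}$ act as
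bosonic modes. With $\lambda=c\sqrt{p'}$ they obey
\begin{equation}
\label{eq:langevin}
  \frac{d\ac}{dt}=-\kappa\ac-i\lambda\sum_jg_j\hat b_j
  +\sqrt{2\kappa}\,\hat f_{\mathrm c},\qquad
  \frac{d\hat b_j}{dt}=-(\gp+i\Delta_j)\hat b_j-i\lambda g_j\ac
  +\sqrt{2\gp}\,\hat f_j .
\end{equation}
The noise $\hat f_{\mathrm c}$ is in the vacuum state. Because
$\pauli_x^2=\pauli_y^2=1$, the quadratures of $\hat b_j$ and $\hat f_j$
have the thermal variance $1/(2p')$. These equations are equivalent to
the moment equations of Ref.~\cite{JGBM} in the absence of macroscopic
transverse mean values.

Between the transfers $c=0$, and each spin follows its own master
equation, which we solve exactly. A coherent input leaves the spins in a
product state with tilts of order $N^{-1/2}$, and pulses and dephasing
preserve the product form. By the central limit theorem the collective
modes are Gaussian for $N\to\infty$, with variances independent of the
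input amplitude. The memory is therefore a Gaussian channel. It is fixed
by its action on mean values and by its output variance for a vacuum
input.

\subsection{Shaping the storage and retrieval}

Consider the mean values of Eq.~(\ref{eq:langevin}) with $a(0)=1$ and
$b_j(0)=0$. Write $a=e^{-\gp t}\alpha$, $u=\lambda\alpha$, and
$\kappa'=\kappa-\gp\ge0$. Integrating the spin equations and inserting
the result into the field equation gives
\begin{equation}
\label{eq:alpha}
  b_j(t)=-ig_je^{-\gp t}\int_0^te^{-i\Delta_j(t-t')}u(t')dt',\qquad
  \frac{d\alpha^2}{dt}=-2\kappa'\alpha^2-2\gens^2uB .
\end{equation}
Given $u$, we solve the second equation with $\alpha(T)=0$:
\begin{equation}
  \alpha^2(t)=2\gens^2\int_t^Te^{2\kappa'(t'-t)}uB\,dt' .
\end{equation}
Since $u(T)=0$, Eq.~(\ref{eq:condition}) implies
\begin{equation}
  p\,\alpha^2(t)-u^2(t)=2\int_t^Te^{2\kappa'(t'-t)}\,
  u\,(\dot u+\kappa'u+p\,\gens^2B)\,dt'\ge0 .
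\end{equation}
Hence $\alpha>0$ for $0<t<T$, and the control $\lambda=u/\alpha$
satisfies $0\le\lambda\le\sqrt p$.

Let
\begin{equation}
  \eta(t)=\sum_jg_j^2\Big|\int_0^te^{i\Delta_jt'}u\,dt'\Big|^2
  =2\gens^2\int_0^tuB\,dt' .
\end{equation}
By Eq.~(\ref{eq:alpha}), the sum $\alpha^2+\eta$ has the derivative
$-2\kappa'\alpha^2$, which lies between $-2\kappa'(\alpha^2+\eta)$ and
zero. It follows that $\alpha(0)>0$, so we may scale $u$ to make
$\alpha(0)=1$. It also follows that
$e^{-2\kappa'T}\le\eta(T)\le1$. The symmetry of $u$ gives
\begin{equation}
\label{eq:psi}
  b_j(T)=U_j\equiv-ie^{-\gp T}e^{-i\Delta_jT/2}\psi_j,\qquad
  \psi_j=g_j\int_0^Tu(t)\cos[\Delta_j(t-T/2)]\,dt,
\end{equation}
where $\psi_j$ is real and $\sum_j\psi_j^2=\eta(T)$.

For storage we use $c(t)=\lambda(t)$. For retrieval we use
$c(t)=\lambda(T-t)/\sqrt p\le1$, which compensates the reduced
polarization. The coefficient matrix of Eq.~(\ref{eq:langevin}) is
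complex symmetric, so reversing $\lambda(t)$ transposes the propagator.
The retrieved field is thus
\begin{equation}
\label{eq:read}
  \hat a_{\mathrm{out}}=\sum_jU_j\hat b_j
  +(\text{terms in }\hat f_j\text{ and }\hat f_{\mathrm c}),
\end{equation}
with $\hat b_j$ taken at the start of the retrieval. The initial cavity
field does not contribute, because $\alpha(T)=0$. The squared
coefficients add up to one, since
$[\hat a_{\mathrm{out}},\hat a_{\mathrm{out}}^\dagger]=1$. Those of
$\hat f_{\mathrm c}$ add up to $L=2\kappa\int_0^Ta^2dt$.

To verify the general example in the main text, take $u=\sin\omega t$
with $\omega=\pi/T=\gens\sqrt p$. If $K\ge1/2$ on $[0,T]$, then
$B\ge(1-\cos\omega t)/2\omega$. Hence
$\dot u+p\,\gens^2B\ge\omega(1+\cos\omega t)/2\ge0$.

\subsection{Implementing the pulse sequence}

Free evolution multiplies the Bloch vector of a spin by
$\mathbf F(t)=\mathbf Z(\Delta_jt)\mathbf D(t)$. Here $\mathbf Z$ is a
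rotation about $z$ and $\mathbf D(t)=\diag(e^{-\gp t},e^{-\gp t},1)$.
Let $\mathbf R$ and $\mathbf S$ be the rotations about $x$ by $\pi$ and
$\pi/2$. We have
$\mathbf R\mathbf Z(\phi)=\mathbf Z(-\phi)\mathbf R$ and
$\mathbf{SRS}=\mathbf 1$, and $\mathbf R$ commutes with diagonal
matrices. The three central pulses therefore yield
\begin{equation}
  \mathbf S\,\mathbf F(\Th/2)\,\mathbf R\,\mathbf F(\Th/2)\,\mathbf S
  =\mathbf S\,\mathbf D(\Th)\,\mathbf S^{-1}=\diag(p,1,p).
\end{equation}
The full sequence~(\ref{eq:sequence}) acts as
\begin{equation}
\label{eq:hold}
  \mathbf Z(-\Delta_jT/2)\,\mathbf M\,\mathbf Z(-\Delta_jT/2),\qquad
  \mathbf M=\diag(pe^{-\gp T},e^{-\gp T},p).
\end{equation}
In particular, the final polarization is $p$.

The first rotation in Eq.~(\ref{eq:hold}) cancels the phase
$e^{-i\Delta_jT/2}$ in Eq.~(\ref{eq:psi}). An input with mean
quadratures $X$ and $P$ then gives
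$\langle\pauli_-^{(j)}\rangle=-i\zeta_j$, with
$\zeta_j=e^{-\gp T}\psi_j(X+iP)/\sqrt2$. Since
$\langle\pauli_y\rangle=2\,\mathrm{Re}\,\zeta$ and
$\langle\pauli_x\rangle=2\,\mathrm{Im}\,\zeta$, the matrix $\mathbf M$
maps
\begin{equation}
\label{eq:zeta}
  \zeta_j\to e^{-\gp T}(\mathrm{Re}\,\zeta_j+ip\,\mathrm{Im}\,\zeta_j).
\end{equation}
Because $\psi_j$ is real, $X$ is protected in every frequency class. The
second rotation cancels the phase of $U_j$ in Eq.~(\ref{eq:read}), and
with $\hat b_j=\pauli_-^{(j)}/\sqrt p$ we obtain
\begin{equation}
  \langle\hat a_{\mathrm{out}}\rangle=-\G\,\frac{X+ipP}{\sqrt{2p}},\qquad
  \G=\eta(T)e^{-3\gp T}\ge e^{-(2\kappa+\gp)T}.
\end{equation}
This proves Eq.~(\ref{eq:gain}). For $\kappa=\gp$ the bound is an
equality.

For a vacuum input the spins remain in the ground state until the first
pulse, and they end in a product state with Bloch vector $(0,0,-p)$. By
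Eq.~(\ref{eq:read}) the output quadratures are uncorrelated and have the
same variance $v$, with
\begin{equation}
  2v=(1-L)/p+L\le1/p .
\end{equation}
Subtracting the transmitted vacuum fluctuations leaves
\begin{equation}
  2\langle\hat n_X^2\rangle=2v-\G^2/p,\qquad
  2\langle\hat n_P^2\rangle=2v-\G^2p,
\end{equation}
which proves Eq.~(\ref{eq:inout}).

The final squeezer multiplies $\hat X$ by $\sqrt{sp}$ and $\hat P$ by
$1/\sqrt{sp}$. Together with the initial squeezer, it makes both gains
equal to $-\G$. The noise variances become $sp\langle\hat n_X^2\rangle$
and $\langle\hat n_P^2\rangle/(sp)$. Our choice of $s$ makes both equal
to $y=(\langle\hat n_X^2\rangle\langle\hat n_P^2\rangle)^{1/2}$, so that
\begin{equation}
\label{eq:exact}
  2\sigma^2=\G^2+2y,\qquad 2y=\sqrt{(2v-\G^2/p)(2v-\G^2p)} .
\end{equation}
This expression increases with $v$, which proves Eq.~(\ref{eq:main}). By
the inequality of arithmetic and geometric means, it does not increase
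with $\G$.

\subsection{Fidelity and capacity}

We disregard the known sign of the gain and set $n=(2\sigma^2-1)/2$ and
$m=1+n$. The channel equals a loss of transmissivity $\tau=\G^2/m$
followed by a quantum-limited amplifier of power gain $m$. The
transition probabilities between the two lowest Fock states are
\begin{equation}
  P_{0\to0}=\frac1m,\quad P_{0\to1}=\frac n{m^2},\quad
  P_{1\to0}=\frac{1-\tau}m,\quad P_{1\to1}=\frac{(1-\tau)n+\tau}{m^2},
\end{equation}
and their coherence is multiplied by $\G/m^2$. In the average over the
qubit sphere, $P_{0\to0}$, $P_{1\to1}$, and the coherence have weight
$1/3$, and the other two probabilities have weight $1/6$. Hence
\begin{equation}
\label{eq:fidelity}
  \Fq=\frac{3(1+2n)+2\G}{6(1+n)^2}+\frac{\G^2(1-3n)}{6(1+n)^3}.
\end{equation}
For $\G=0.82$ and $2\sigma^2=1.02$ this reproduces the 87\% given in
Ref.~\cite{JGBM} for homogeneous coupling. The derivative is
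\begin{equation}
  \frac{\partial\Fq}{\partial n}
  =-\frac{n+2\G/3}{m^3}-\frac{\G^2(1-n)}{m^4}.
\end{equation}
For $n\le1/3$, which covers all our examples, $\Fq$ decreases with $n$
and increases with $\G$. Bounds on $\G$ and $2\sigma^2$ may therefore be
inserted directly. In general $|\partial\Fq/\partial n|\le5/3$, and
since $n=y-(1-\G^2)/2$,
\begin{equation}
  1-\Fq\le\tfrac23(1-\G)+\tfrac53n\le\tfrac53y
  \le\frac{5}{6p}\sqrt{1-\G^2}.
\end{equation}
With $1-\G^2\le2(2\kappa+\gp)T$ and $T=\pi/(\gens\sqrt p)$, this is
Eq.~(\ref{eq:scaling}).

Our channel is an attenuator whose environment has a mean photon number
$\bar n$ given by $y=(1-\G^2)(\bar n+\frac12)$. Without an energy
constraint, its quantum capacity is at least
$\log_2[\G^2/(1-\G^2)]-h(\bar n)$, where
$h(x)=(x+1)\log_2(x+1)-x\log_2x$ \cite{HolevoWerner}. Concavity gives
$h(x)=\int_x^{x+1}\log_2(et)\,dt\le\log_2[e(x+\frac12)]$. The capacity
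is thus at least $\log_2[\G^2/(ey)]$.

Next consider a polar memory. At either pole, dephasing damps every spin
oscillator at the rate $\gp$ with vacuum noise. This uniform loss
commutes with precession and with perfect $\pi$ pulses, including
adiabatic ones, which only add spin-dependent phases. It also factors
out of any passive exchange with a cavity having $\kappa\ge\gp$. The
hold therefore contains a pure loss of transmissivity $p^2$ on all
modes, with three consequences.

First, without amplification $\G\le p$. Each term of
Eq.~(\ref{eq:fidelity}) is at most its value at $n=0$, which gives
Eq.~(\ref{eq:polar1}).

Second, if $p^2\le1/k$, the loss can be realized by a symmetric $k$-way
beam splitter followed by further loss. Applying the decoder to all $k$
outputs produces $k$ copies of the qubit, each with average fidelity
$\Fq$. The optimal average fidelity of $1\to k$ qubit cloning is
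$(2k+1)/3k$ \cite{GisinMassar,Bruss}, which gives
Eq.~(\ref{eq:polar2}).

Third, the quantum capacity of a pure loss is
$\max\{0,\log_2[p^2/(1-p^2)]\}$ per mode \cite{Wolf}.

\subsection{The transfer pulse for the NV ensemble}

We measure time in units of $T_2^*=0.159\us$. Then $\gens^2=12.25$,
$T=2$, $u=(1-\cos\pi t)/2$ up to normalization, and
$K(t)=e^{-t}(1+2\cos2.2t)/3$. The kernel is the average of $e^{-zt}$
over $z\in\{1,1\pm2.2i\}$. Denoting this average by a bar and setting
$q=\pi^2/[z(z^2+\pi^2)]$, we find
\begin{equation}
\label{eq:B}
\begin{split}
  2B&=\overline{\frac1z-\frac{z\cos\pi t+\pi\sin\pi t}{z^2+\pi^2}-qe^{-zt}}
  =0.4475-0.2186\cos\pi t-0.3230\sin\pi t-E(t),\\
  E(t)&=\tfrac13e^{-t}\,(0.908-0.221\cos2.2t-1.072\sin2.2t).
\end{split}
\end{equation}
For $t\le0.95$ both $K$ and $\dot u$ are nonnegative, so
Eq.~(\ref{eq:condition}) holds there. For $\frac12\le p\le1$ we have
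$|\pi/(p\gens^2)-0.3230|\le0.190$, and thus
\begin{equation}
  \frac{2(\dot u+p\,\gens^2B)}{p\,\gens^2}
  \ge0.4475-\sqrt{0.2186^2+0.190^2}-E(t)\ge0.157-E(t).
\end{equation}
It remains to bound $E$ on $[0.95,2]$. On $[0.95,1.42]$, $\sin2.2t\ge0$
and $E\le0.146$. On $[1.42,1.5]$, $\sin2.2t\ge-0.158$ and $E\le0.105$.
On $[1.5,2]$, $E\le\frac13e^{-1.5}(0.908+1.095)<0.150$. This proves
Eq.~(\ref{eq:condition}) for $\frac12\le p\le1$.

For $\kappa=\gp$ we have $\G^2=e^{-6\gp T}=0.98108$. The three columns
of Table~\ref{tab:results} have $p^{-2}=1.1983$, $2$, and $4$.
Equation~(\ref{eq:main}) gives $2\sigma^2\le1.0452$, $1.1200$, and
$1.2201$, and Eq.~(\ref{eq:fidelity}) gives the fidelities. For
$Q=3\times10^5$ and $p=\frac12$, Eqs.~(\ref{eq:gain})
and~(\ref{eq:main}) give $\G\ge0.9777$ and $2\sigma^2\le1.323$, whence
$\Fq\ge0.78$.

\subsection{Propagating fields, imperfect pulses, and several modes}

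\emph{Propagating fields.} Let the cavity be coupled to a line at the
rate $\kappa_{\mathrm e}(t)$, in addition to the internal loss $\kappa$,
and let $c=1$ during the transfers. We use the NV pulse above. It has
$B\ge0$: this is clear on $[0,0.95]$, is read off from Eq.~(\ref{eq:B})
on $[0.95,1]$, and follows from Eq.~(\ref{eq:condition}) on $[1,2]$,
where $\dot u\le0$. At polarization $p'$, the incoming field
$\beta=\sqrt{2\kappa_{\mathrm e}}\,a$ is absorbed without reflection and
produces $a=e^{-\gp t}u$ if
\begin{equation}
  \kappa_{\mathrm e}=(\dot u+\kappa'u+p'\gens^2B)/u\ge0 .
\end{equation}
This rate diverges at the end points. Adding a constant $\delta$ to $u$
makes it finite, at the price of amplitude errors $O(\delta)$.

The input norm is
\begin{equation}
  \mathcal N_{p'}=\int_0^T\beta^2dt
  =2\int_0^Te^{-2\gp t}(\kappa u^2+p'\gens^2uB)\,dt .
\end{equation}
A normalized input therefore leaves the amplitudes
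$U_j\sqrt{p'/\mathcal N_{p'}}$, with $U_j$ as in Eq.~(\ref{eq:psi}). We
store with $p'=1$ and retrieve with the time reverse of the solution for
$p'=p$. Equation~(\ref{eq:exact}) then applies with
\begin{equation}
  \G^2=\frac{p\,\eta(T)^2e^{-6\gp T}}{\mathcal N_1\mathcal N_p}
  \ge\frac{e^{-6\gp T}}{(1+1/C)(1+1/pC)},\qquad
  L\ge\frac{e^{-2\gp T}}{1+pC},\qquad
  C=\frac{\gens^2\int uB\,dt}{\kappa\int u^2dt}.
\end{equation}
In the units above $\int u^2dt=3/4$, and Eq.~(\ref{eq:B}) gives
\begin{equation}
  4\int_0^2uB\,dt=2(0.4475)+0.2186-\overline{q^2(1-e^{-2z})}=1.057 .
\end{equation}
For $Q=10^4$ we have $\kappa=0.145$ and $C=29.8$. At $p=\frac12$ this
yields $\G^2\ge0.889$, $L\ge0.062$, and $2\sigma^2\le1.38$. Hence
$\Fq\ge0.74$, and the capacity exceeds $0.4$.

\emph{Imperfect pulses.} Let each pulse be followed by a small,
reproducible, spin-dependent rotation, with angles summing to at most
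$\vartheta$. After the ideal rotations are commuted out, $\mathbf M$
becomes a product of diagonal contractions and small rotations. Its
first-order change is a sum of antisymmetric matrices multiplied on both
sides by diagonal ones, and so has zero diagonal. The diagonal elements
of $\mathbf M$ thus change by at most $\vartheta^2/2$, and the others by
at most $\vartheta$.

The transverse mean spin radiates a known coherent field, which we
cancel by a classical drive. At fixed $p$, the polarizations, the
read-out coefficients, and the output covariance matrix $\mathbf V$ then
change by $O(\vartheta^2)$. The $2\times2$ gain matrix $\mathbf A$ of
the quadratures changes by $O(\vartheta^2)$ on its diagonal and by
$O(\vartheta)$ off it. Consequently $\det\mathbf A$ and the diagonal
elements of the noise matrix
$\mathbf Y=\mathbf V-\mathbf{AA}^{\mathrm T}/2$ change by
$O(\vartheta^2)$. Squeezing and rotating the input and output brings the
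channel to phase-insensitive form, with $\G^2=\det\mathbf A$ and
$y^2=\det\mathbf Y\le Y_{11}Y_{22}$ \cite{Holevo}. The errors thus enter
Eq.~(\ref{eq:main}) as an $O(\vartheta^2)$ increase of $1-\G^2$.

\emph{Several modes.} Apply the same storage control in windows centered
at times $t_k=-t_{-k}$ from the middle of the train. Replace $T$ by
$T+D$ in the sequence~(\ref{eq:sequence}), and retrieve the bins in the
same order. Bin $k$ occupies the spin wave $\psi_je^{i\Delta_jt_k}$. The
overlaps between bins involve $K$ only at delays larger than the gaps
between windows. They are exponentially small for Lorentzian lines, and
we take the limit in which they vanish.

Each bin spends an extra time of at most $3D/2$ at the poles on either
side of the hold. We attenuate the inputs and outputs so that all bins
suffer this worst-case loss, which keeps $2v\le1/p$. Complex conjugation
in Eq.~(\ref{eq:zeta}) exchanges $k$ and $-k$, so the mean amplitudes
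transform as
\begin{equation}
  a_k\to-\G e^{-3\gp D}\,\frac{(1+p)a_k+(1-p)a_{-k}^*}{2\sqrt p}.
\end{equation}
Adding classical noise to reach $2v=1/p$ in every bin makes the noise
uniform. The combinations $(a_k+a_{-k})/\sqrt2$ and
$i(a_k-a_{-k})/\sqrt2$ then obey Eq.~(\ref{eq:inout}) independently,
with gain $\G e^{-3\gp D}$. Squeezing both amounts to a two-mode
squeezing of bins $k$ and $-k$, and gives Eq.~(\ref{eq:main}) for every
bin.

\end{document}
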